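\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{PropOne}{Proposition 1}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Not}[Thm]{Notation}
\newtheorem{Ex}[Thm]{Example}
\newcommand{\ga}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[One-relator quotients of graph products]{A short proof of the Antol\'{\i}n--Kar theorem on one-relator quotients of graph products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Antol\'{\i}n and Kar proved a Freiheitssatz for starred right-angled Artin groups and solved the word problem in one-relator quotients of starred graph products of poly-(infinite cyclic) groups. We give a short, self-contained proof of these results. It is a Magnus induction whose stable letter is a new element centralising the coefficients. It requires neither adjoining roots nor solving the uniform membership problem.
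\end{abstract}

\maketitle

\section{Introduction}

The theory of one-relator groups begins with two theorems of Magnus \cite{Magnus30,Magnus32}. The Freiheitssatz says that a set of generators which omits a letter of the cyclically reduced relator is a basis of a free subgroup. The second theorem says that the word problem is solvable. Antol\'{\i}n and Kar \cite{AK} extended both theorems from free groups to a family of right-angled Artin groups. Our purpose is to give a simpler proof of their results.

For a finite simplicial graph $\ga$ with vertex set $V$, the \emph{right-angled Artin group} $A_\ga$ is generated by $V$, subject to the relations that adjacent vertices commute. If $\ga_U$ is the full subgraph on $U\subseteq V$, then $A_{\ga_U}$ is a retract of $A_\ga$, and we regard it as a subgroup.

\begin{Def}
A finite graph is \emph{starred} if none of its full subgraphs on four vertices is a cycle or a path.
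\end{Def}

A \emph{node} is a vertex joined to all the others. By a lemma of Droms \cite{Droms}, a non-empty starred graph has a node or is disconnected. Let $N$ be the set of nodes of $\ga$. A set $U\subseteq V$ \emph{spans a sub-star} if it consists of $N$ and the vertices of some components of $\ga_{V-N}$. We write $\nc{g}$ for the normal closure of $g$. The main theorem of \cite{AK} is the following.

\begin{ThmA}
Suppose that $\ga$ is starred, $g\in A_\ga$ and $G=A_\ga/\nc{g}$.
\begin{enumerate}
\item[(i)] $G$ has solvable word problem.
\item[(ii)] The map $A_{\ga_U}\to G$ is injective if $U\subseteq N$ and $g\notin A_{\ga_U}$.
\item[(iii)] The map $A_{\ga_U}\to G$ is injective if $U$ spans a sub-star and no conjugate of $g$ lies in $A_{\ga_U}$.
\end{enumerate}
\end{ThmA}

The \emph{graph product} over $\ga$ of groups $G_v$ ($v\in V$) is the quotient of their free product in which $G_u$ and $G_v$ are made to commute for adjacent $u$ and $v$. A group is \emph{poly-(infinite cyclic)} if it has a finite subnormal series with infinite cyclic factors. Antol\'{\i}n and Kar obtain part (i) in the following generality.

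\begin{ThmB}
If $G$ is a graph product of poly-(infinite cyclic) groups over a starred graph, then $G/\nc{g}$ has solvable word problem for every $g\in G$.
\end{ThmB}

The substance of both theorems is a statement about \emph{locally indicable} groups, that is, groups whose non-trivial finitely generated subgroups all map onto $\Z$. The effective version of this property is defined in Section~\ref{sec:eli}.

\begin{ThmC}
Let $G=(A*B)\times C$ and $w=uc$, where $c\in C$ and $u\in A*B$ is conjugate into neither $A$ nor $B$.
\begin{enumerate}
\item[(i)] If $A$ and $B$ are locally indicable, the kernel of $A\times C\to G/\nc{w}$ is $[c,C]$. So this map is injective exactly when $c$ is central in $C$.
\item[(ii)] If $A$ and $B$ are effectively locally indicable, membership in the image of $A\times C$ in $G/\nc{w}$ is decidable.
\end{enumerate}
\end{ThmC}

This differs from \cite[Theorem C]{AK} in two ways. First, injectivity is asserted there for every $c$. Feldkamp \cite[\S2.2]{Feldkamp} pointed out that this is false, since $[w,d]=[c,d]$ for $d\in C$, and showed that the kernel lies in $C$. Part (i) determines the kernel. Theorem A needs only abelian $C$. Second, part (ii) does not assume that the uniform membership problem is solvable in $A$ and $B$.

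For $C=1$, part (i) is due to Brodski\u{\i} \cite{Brodskii}, Howie \cite{Howie} and Short \cite{Short}; see also B.~Baumslag \cite{Baumslag}. Chen and Lodha \cite{CL} extended it to left-orderable factors by constructing suitable actions on the line, which are also the input to the proof in \cite{GMW}. The algorithmic theory goes back to Mazurovskii \cite{Mazurovskii} and to Duncan and Howie \cite{DH}, who treat the more general genus problem by geometric methods. Other one-relator quotients of right-angled Artin groups are studied in \cite{DJ}. We use none of these results.

Our contribution is the proof of Theorem C. The argument of \cite{AK}, like those of \cite{Brodskii,Baumslag}, rewrites the relator in the kernel of a map onto $\Z$. It takes three forms, according to whether an exponent sum vanishes and whether a factor is cyclic. One of them adjoins a root and may need a further automorphism to shorten the relator. We use a single rewriting. Given a homomorphism $\phi$ from the group $H$ of coefficients to $\Z$, we apply the automorphism
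\[
h\longmapsto hz^{\phi(h)},\qquad z\longmapsto z
\]
of $H\times\gen{z}$. This puts subscripts on the letters of the relator and leaves its coefficients unchanged. No kernel has to be described, and the decrease in length is evident. The same letter $z$ detects membership in $H$. Finally, we choose $\phi$ for the relator and the input word together. This removes the need for the membership theorems for free products, polycyclic groups and graphs of groups on which \cite{AK} depends.

The other devices are known. Subscripts are due to Magnus, and their use in HNN extensions to Moldavanski\u{\i} \cite{Moldavanskii} and McCool and Schupp \cite{MS}. Passing to the subgroup generated by the coefficients, and combining two maps to $\Z$, are standard in this subject \cite{Baumslag,Brodskii,Howie}. The substitution $b\mapsto tbt^{-1}$ occurs in \cite{AK,KM}. Testing membership with a centralising stable letter is familiar from the proof of the Novikov--Boone theorem, and carrying the input word along is in the spirit of the towers of \cite{Howie,DH}. Outside Section~\ref{sec:C} we follow the plan of \cite{AK}, including the next observation.

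\begin{PropOne}
Let $A$ and $B$ be recursively presented, $a\in A$ and $b\in B$. If $A/\nc{a}$ and $B/\nc{b}$ have solvable word problem, so does $(A\times B)/\nc{ab}$.
\end{PropOne}

As uniform membership plays no part, the proof of Theorem B also allows four-cycles. It covers $(F_2\times F_2)*\Z$, for instance, where that problem is unsolvable \cite{Mikhailova}.

\begin{Cor}\label{cor}
Theorem B holds for every finite graph in which no full subgraph is a path on four vertices.
\end{Cor}

\begin{Not}
We put $[x,y]=xyx^{-1}y^{-1}$. The elements $[c,d]$, $d\in C$, generate a normal subgroup $[c,C]$ of $C$. The free group on $X$ is $F(X)$. We use the normal form theorems of \cite[Chapter IV]{LS}. In particular, the factors of $A*_SB$ embed and intersect in $S$. The base $P$ of an HNN extension $\gen{P,z\mid zLz^{-1}=M}$ embeds, and by Britton's lemma a word which involves $z$ and represents $1$ contains a \emph{pinch}: a subword $zyz^{-1}$ with $y\in L$ or $z^{-1}yz$ with $y\in M$, where $y$ does not involve $z$.
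\end{Not}

Section~\ref{sec:eli} supplies the effectively locally indicable groups that we need. Sections~\ref{sec:C} and~\ref{sec:dp} contain the proofs of Theorem C and Proposition 1, and Section~\ref{sec:AB} deduces the remaining statements.

\section{Effective local indicability}\label{sec:eli}

In algorithmic statements, a group comes with a finite or infinite sequence of generators, and its elements are given as words.

\begin{Def}
A group is \emph{effectively locally indicable} if it has solvable word problem and there is an algorithm which, given elements $g_1,\dots,g_k$ not all trivial, returns the values on them of a non-zero homomorphism $\gen{g_1,\dots,g_k}\to\Z$.
\end{Def}

The algorithmically locally indicable groups of \cite{AK} are those which, in addition, have solvable uniform membership problem. The argument for the next lemma is essentially that of \cite[\S2]{AK}.

\begin{Lem}\label{lem:eli}
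Countable free groups and poly-(infinite cyclic) groups are effectively locally indicable. If $A$ and $B$ are locally indicable, or effectively so, then the same holds for $A\times B$ and $A*B$.
\end{Lem}

\begin{proof}
In a free group, Nielsen reduction \cite[\S I.2]{LS} gives a basis of $\gen{g_1,\dots,g_k}$ and expresses the $g_j$ in it. Send each basis element to $1$.

Let $G=G_0\rhd\dots\rhd G_r=1$, with $G_{i-1}/G_i$ infinite cyclic and generated by the image of $x_i$. Each element is uniquely of the form $x_1^{e_1}\cdots x_r^{e_r}$. As $G$ is finitely presented, this form can be found by search, which solves the word problem. Take the least $i$ such that some $g_j$ has $e_i\neq0$. All the $g_j$ lie in $G_{i-1}$, on which $e_i$ is a homomorphism.

Normal forms solve the word problem in $A\times B$ and $A*B$. In either group, if some $g_j$ projects non-trivially to a factor, use the algorithm of that factor. Otherwise the $g_j$ lie in the kernel of $A*B\to A\times B$, which is free on the commutators $[a,b]$ with $1\neq a\in A$ and $1\neq b\in B$ \cite[Chapter I, Proposition 4]{Serre}. Express the $g_j$ in this basis by search, using the word problem to tell basis elements apart, and apply the free case. The same argument without the algorithms proves the statement about local indicability.
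\end{proof}

\section{Proof of Theorem C}\label{sec:C}

We first study relators in one unknown $t$. Fix an abelian group $C$. It is carried along only for Theorem C(i), and is trivial whenever algorithms are concerned.

A \emph{coefficient group} is a group $H$ containing $C$ in its centre, with $H/C$ locally indicable. For a finite set of letters $X$ put
\[
H[X]=H*_C(C\times F(X)).
\]
This is again a coefficient group, since $H[X]/C=(H/C)*F(X)$. The \emph{length} of a word in $H[t]$ is its number of letters $t^{\pm1}$. Its \emph{coefficients} are the elements of $H$, possibly trivial, that stand between consecutive such letters. A \emph{relator} over $H$ is a word
\begin{equation}\label{eq:w}
w=t^{\eps_1}h_1\cdots t^{\eps_n}h_n\qquad(n\geq1,\ \eps_i=\pm1,\ h_i\in H)
\end{equation}
in which $h_i\notin C$ whenever $\eps_{i+1}=-\eps_i$, indices being taken modulo $n$. Relators are read cyclically, so $h_n$ counts as a coefficient.

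Put $H_w=H[t]/\nc{w}$. Call $g\in H[t]$ \emph{constant} if its image in $H_w$ lies in the image of $H$. We ask two questions about a triple $(H,w,g)$: does $H$ embed in $H_w$, and if so, is $g$ constant? Triples with the same answers are \emph{equivalent}. We obtain an equivalent triple if we conjugate $w$, multiply $g$ on either side by an element of $H$, or apply to both words an automorphism of $H[t]$ fixing $H$. We may also change the coefficient group.

\begin{Lem}\label{lem:change}
If $C\leq S\leq H$ and $w,g\in S[t]$, then $(S,w,g)$ and $(H,w,g)$ are equivalent.
\end{Lem}

\begin{proof}
The map $S\to H_w$ factors through $S_w$. So if $H$ embeds in $H_w$, then $S$ embeds in $S_w$. Conversely, if $S$ embeds in $S_w$, comparing presentations gives $H_w=H*_SS_w$. Then $H$ and $S_w$ embed in $H_w$ and intersect in $S$.
\end{proof}

Call a relator \emph{exceptional} if it has the form $(t^\eps h)^nc$ with $\eps=\pm1$, $h\in H$ and $c\in C$. Every relator of length $1$ is exceptional.

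\begin{Lem}\label{lem:phi}
Let $w$ be a non-exceptional relator and $g$ a word of positive length. After passing to an equivalent triple with the same two lengths, $g$ begins and ends with $t^{\pm1}$, and there is a homomorphism $\phi\colon H\to\Z$ which is non-zero on some coefficient of $w$ or $g$ and satisfies
\begin{equation}\label{eq:phi}
\phi(C)=0,\qquad \phi(h_1\cdots h_n)=0.
\end{equation}
If $C=1$ and $H$ lies in an effectively locally indicable group, the new triple and the values of $\phi$ on its coefficients can be computed.
\end{Lem}

\begin{proof}
Enlarge $H$ to $H[s]$ and apply the automorphism $t\mapsto ts$. Conjugate $w$ back to the form \eqref{eq:w}, and delete from $g$ whatever precedes its first letter $t^{\pm1}$ or follows its last. A coefficient $h$ changes according to its neighbours:
\[
\begin{array}{c|cccc}
\text{position}&\ t^{-1}ht\ &\ tht^{-1}\ &\ tht\ &\ t^{-1}ht^{-1}\\ \hline
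\text{new coefficient}&h&shs^{-1}&sh&hs^{-1}
\end{array}
\]
In particular $w$ is still a relator. As the new coefficient group take the subgroup $S$ generated by $C$ and the new coefficients of $w$ and $g$. By Lemma~\ref{lem:change}, the new triple is equivalent to the old one.

From now on we work modulo $C$, inside $H*\gen{s}$. We claim that $S$ is a free product of two non-trivial finitely generated groups.

If only the first two types of coefficient occur, then $S=A*sBs^{-1}$, where $A$ and $B$ are generated by the old coefficients of the respective types. The signs in $w$ alternate, so $A$ and $B$ are non-trivial by the definition of a relator.

Otherwise $S$ contains an element $r=sh$ with $h\in H$. We have $H*\gen{s}=H*\gen{r}$, and each new coefficient has the form $r^iar^{-j}$ with $a\in H$ and $i,j\in\{0,1\}$. Hence $S=A*\gen{r}$, where $A$ is generated by these elements $a$. Suppose that $A=1$. Then $w$ has no coefficient of the first two types, so its signs all agree, and its new coefficients all equal $r$ or all equal $r^{-1}$. Thus its old coefficients are all equal, and it was exceptional. This contradiction proves the claim.

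By local indicability there are non-zero homomorphisms $\alpha,\beta\colon S\to\Z$, the first vanishing on one free factor and the second on the other. They are linearly independent. So some non-zero integer combination $\phi$ of them vanishes on the product of the new coefficients of $w$. Since the coefficients of $w$ and $g$ generate $S$, it does not vanish on all of them. The two free factors have explicit generators, in which the coefficients are explicit words, so the construction is effective.
\end{proof}

Now let $\phi\colon H\to\Z$ be any homomorphism satisfying \eqref{eq:phi}. Take a new letter $z$, and let $\theta$ be the automorphism of $(H\times\gen{z})[t]$ given by
\[
\theta(t)=t,\qquad\theta(z)=z,\qquad\theta(h)=hz^{\phi(h)}\quad(h\in H).
\]
Its inverse is obtained from $-\phi$. It induces an isomorphism
\begin{equation}\label{eq:E}
\gen{H_w,z\mid [z,H]=1}\ \longrightarrow\ E:=(H\times\gen{z})[t]/\nc{\theta(w)}.
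\end{equation}

\begin{Lem}\label{lem:E}
If the natural map $H\to E$ is injective, then $H$ embeds in $H_w$. If $H$ embeds in $H_w$, then $g\in H[t]$ is constant exactly when $[\theta(g),z]=1$ in $E$.
\end{Lem}

\begin{proof}
If $h\in H$ is trivial in $H_w$, then $hz^{\phi(h)}=1$ in $E$. By \eqref{eq:phi}, the exponent sum in $z$ is well defined on $E$. Hence $\phi(h)=0$ and $h=1$ in $E$, which gives the first assertion. If $H$ embeds in $H_w$, the left side of \eqref{eq:E} is an HNN extension of $H_w$. By Britton's lemma, $[g,z]$ is trivial there exactly when $g$ is constant. Now apply $\theta$.
\end{proof}

\begin{Thm}\label{thm:t}
Let $w$ be a relator over a coefficient group $H$.
\begin{enumerate}
\item[(i)] $H$ embeds in $H_w$.
\item[(ii)] If $C=1$ and $H$ is effectively locally indicable, one can decide whether a given $g\in H[t]$ is constant.
\end{enumerate}
\end{Thm}

\begin{proof}
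If $w=(t^\eps h)^nc$ is exceptional, use $x=t^\eps h$ as a generator in place of $t$. Then $H_w$ is the amalgam of $H$ and $(C\times\gen{x})/\gen{x^nc}$ over $C$, which gives (i). When $C=1$ this group is $H*\Z/n\Z$, and normal forms give (ii).

\medskip
(i) We use induction on the length $n$ of $w$, for all coefficient groups at once. Let $w$ be non-exceptional. By Lemma~\ref{lem:phi} with $g=t$, we may assume that there is a $\phi$ satisfying \eqref{eq:phi} with some $\phi(h_i)\neq0$. Put $t_j=z^jtz^{-j}$ and $p_i=\phi(h_1\cdots h_{i-1})$. Since $z$ commutes with $H$,
\begin{equation}\label{eq:sub}
\theta(w)=t_{p_1}^{\eps_1}h_1\,t_{p_2}^{\eps_2}h_2\cdots t_{p_n}^{\eps_n}h_n .
\end{equation}
Let $\mu$ and $\nu$ be the least and greatest of the $p_i$. Then $\mu\leq0\leq\nu$, and $\mu<\nu$ because some $\phi(h_i)\neq0$. Regard the $t_j$ as independent letters, write $\widetilde w$ for the right side of \eqref{eq:sub}, and put
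\[
P=H[t_\mu,\dots,t_\nu]/\nc{\widetilde w},\quad
L=H[t_\mu,\dots,t_{\nu-1}],\quad M=H[t_{\mu+1},\dots,t_\nu].
\]
Eliminating all $t_j$ except $t_0=t$ shows that
\begin{equation}\label{eq:HNN}
E=\gen{P,z\mid zhz^{-1}=h\ (h\in H),\ \ zt_jz^{-1}=t_{j+1}\ (\mu\leq j<\nu)}.
\end{equation}

A cyclic permutation of $\widetilde w$ is a relator over $L$ in the unknown $t_\nu$. Indeed, the segment between consecutive occurrences of $t_\nu$ with opposite signs is either a single $h_i\notin C$, or a word which involves other letters $t_j$ and is reduced modulo $C$. In neither case does it lie in $C$. This relator has length less than $n$, since $t_\mu$ also occurs in $\widetilde w$. In the same way $\widetilde w$ gives a relator over $M$, in the unknown $t_\mu$, of length less than $n$.

By induction $L$ and $M$ embed in $P$. So \eqref{eq:HNN} is an HNN extension with associated subgroups $L$ and $M$, and $H\leq L\leq P\leq E$. Lemma~\ref{lem:E} completes the proof of (i).

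\medskip
(ii) Fix the group $\Omega=H*F(x_1,x_2,\dots)$, which is effectively locally indicable by Lemma~\ref{lem:eli}. We now let $H$ range over the finitely generated subgroups of $\Omega$, and give one algorithm whose input consists of generators of $H$ and the words $w$ and $g$. This suffices by Lemma~\ref{lem:change}. Unused letters $x_i$ realise any $H[X]$ as such a subgroup, so the coefficient groups $S$, $L$ and $M$ above are again valid inputs. Once a word is known to be constant, an element of $H$ equal to it in $H_w$ can be found by enumerating $H$ and $\nc{w}$.

The algorithm is recursive in the pair $(n,l)$, ordered lexicographically, where $n$ and $l$ are the lengths of $w$ and $g$. If $l=0$, then $g$ is constant. Exceptional relators can be recognised using the word problem, and were treated above. Otherwise apply Lemma~\ref{lem:phi}. By (i) and Lemma~\ref{lem:E}, we must decide whether $[\theta(g),z]=1$ in $E$.

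\textbf{Case 1:} $\phi$ is non-zero on a coefficient of $w$. Then $E$ is the HNN extension \eqref{eq:HNN}. The two relators obtained from $\widetilde w$ are shorter than $w$. So by recursion we can decide whether an element of $P$ lies in $L$ or in $M$, and if so express it there. We can therefore find and remove pinches from $[\theta(g),z]$ until none is left. If $z$ still occurs, the word is non-trivial. If not, we have an element of $P$, which is trivial exactly when it lies in $L$ and is trivial in $L$.

\textbf{Case 2:} $\phi$ vanishes on all coefficients of $w$. Then $\theta(w)=w$, so $E$ is the HNN extension $\gen{H_w,z\mid[z,H]=1}$. Cut $g$ after each coefficient on which $\phi$ is non-zero. There is at least one such coefficient, so
\[
g=g_0g_1\cdots g_k,\qquad\theta(g)=g_0z^{m_1}g_1\cdots z^{m_k}g_k,
\]
where $k\geq1$, all $m_i\neq0$, and each $g_i$ has length strictly between $0$ and $l$. Test each $g_i$ recursively. If one is constant, replace it in $g$ by an element of $H$; this lowers $l$, and we recurse. If none is constant, the word
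\[
[\theta(g),z]=g_0z^{m_1}\cdots z^{m_k}g_k\,z\,g_k^{-1}z^{-m_k}\cdots z^{-m_1}g_0^{-1}z^{-1}
\]
has no pinch, and so $g$ is not constant.
\end{proof}

\begin{Ex}
Let $C=1$, $H=\gen{a}\cong\Z$ and $w=tat^{-1}a^{-2}$. No non-zero homomorphism on $H$ satisfies \eqref{eq:phi}. Lemma~\ref{lem:phi}, with $g=t$, replaces $H$ by the free group on $x=sas^{-1}$ and $y=a^{-2}$, and $w$ by $txt^{-1}y$. Taking $\phi(x)=1$ and $\phi(y)=-1$ gives $\widetilde w=t_0xt_1^{-1}y$, which has length $1$ in each unknown.
\end{Ex}

We now let $C$ be an arbitrary group.

\begin{ThmC}
Let $G=(A*B)\times C$ and $w=uc$, where $c\in C$ and $u\in A*B$ is conjugate into neither $A$ nor $B$.
\begin{enumerate}
\item[(i)] If $A$ and $B$ are locally indicable, the kernel of $A\times C\to G/\nc{w}$ is $[c,C]$. So this map is injective exactly when $c$ is central in $C$.
\item[(ii)] If $A$ and $B$ are effectively locally indicable, membership in the image of $A\times C$ in $G/\nc{w}$ is decidable.
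\end{enumerate}
\end{ThmC}

\begin{proof}
After conjugation, $u=b_1a_1\cdots b_ka_k$ with $k\geq1$, $1\neq a_i\in A$ and $1\neq b_i\in B$.

(i) Since $[w,d]=[c,d]$ for $d\in C$, the kernel contains $[c,C]$. Factoring this out, we may assume that $c$ is central, and we must prove injectivity. Now $w$ has the same conjugates in $G$ as in $(A*B)\times\gen{c}$, so we may assume that $C=\gen{c}$. Then $G$ is a coefficient group by Lemma~\ref{lem:eli}. Let $\iota$ be the automorphism of $G[t]=(A*B*\gen{t})\times C$ which fixes $A$, $C$ and $t$ and sends each $b\in B$ to $tbt^{-1}$. The word
\[
v=\iota(w)=tb_1t^{-1}a_1\cdots tb_kt^{-1}a_kc
\]
is a relator over $G$. The natural map $A\times C\to G_v$ is injective by Theorem~\ref{thm:t}(i), and by means of $\iota$ it factors through $G/\nc{w}$.

(ii) The image of $C$ is normal and lies in the image of $A\times C$, so we may assume that $C=1$. Put $Q=G/\nc{w}$. Then $\iota$ induces an isomorphism $Q*\gen{t}\to G_v$, under which the preimage of $G$ is $\gen{A,t^{-1}Bt}$. By normal forms in $Q*\gen{t}$, this subgroup meets $Q$ in $A$. So $g\in G$ represents an element of $A$ in $Q$ exactly when $\iota(g)$ is constant for the relator $v$. This is decidable by Lemma~\ref{lem:eli} and Theorem~\ref{thm:t}(ii).
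\end{proof}

\section{Direct products}\label{sec:dp}

\begin{PropOne}
Let $A$ and $B$ be recursively presented, $a\in A$ and $b\in B$. If $A/\nc{a}$ and $B/\nc{b}$ have solvable word problem, so does $(A\times B)/\nc{ab}$.
\end{PropOne}

\begin{proof}
In $Q=(A\times B)/\nc{ab}$ the element $a=b^{-1}$ commutes with both factors. It generates a central subgroup isomorphic to $\Z/e\Z$ for some $e\geq0$, with quotient $A/\nc{a}\times B/\nc{b}$. Given a word $x$, test whether it is trivial in this quotient. If not, $x\neq1$ in $Q$. If so, enumerate the relations of $Q$ until one of the form $x=a^k$ appears. Then $x=1$ exactly when $k\in e\Z$. The integer $e$ does not depend on $x$ and is built into the algorithm.
\end{proof}

\section{Proof of Theorems A and B}\label{sec:AB}

\begin{ThmB}
If $G$ is a graph product of poly-(infinite cyclic) groups over a starred graph, then $G/\nc{g}$ has solvable word problem for every $g\in G$.
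\end{ThmB}

\begin{proof}
Full subgraphs of a starred graph are starred. So by Droms' lemma, $G$ is built from poly-(infinite cyclic) groups by finitely many direct and free products. We prove the conclusion for every group built in this way, by induction on the number of products. All these groups are finitely presented, and they are effectively locally indicable by Lemma~\ref{lem:eli}.

A quotient of a poly-(infinite cyclic) group is polycyclic, hence finitely presented and residually finite, and so has solvable word problem. For $G=A\times B$, use induction and Proposition 1. Now let $G=A*B$. If $g$ is conjugate into a factor, we may assume that $g\in A$. Then $G/\nc{g}=(A/\nc{g})*B$, and induction applies. Otherwise use Theorem C with $C=1$. By part (ii) we can decide whether a word represents an element of $A$ in $G/\nc{g}$. If not, the word is non-trivial. If so, we find such an element by search, and by part (i) it remains only to test whether it is trivial in $A$.
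\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Seinsche \cite{Seinsche} showed that if such a graph has at least two vertices, then it or its complement is disconnected. Hence the graph product is again built from its vertex groups by direct and free products, and the preceding proof applies.
\end{proof}

One more lemma is needed for the embedding statements.

\begin{Lem}\label{lem:centre}
Let $\Lambda$ be a starred graph and $C$ an abelian group. If $1\neq u\in A_\Lambda$ and $c\in C$, then $C$ embeds in $(A_\Lambda\times C)/\nc{uc}$.
\end{Lem}

\begin{proof}
We use induction on the number of vertices. Suppose that $\Lambda$ has a node $v$, and write $A_\Lambda=A_{\Lambda'}\times\gen{v}$ and $u=u'v^k$. If $u'\neq1$, apply induction to $\Lambda'$ and the abelian group $\gen{v}\times C$. If $u'=1$, then $k\neq0$, and $\nc{uc}=\gen{v^kc}$ meets $C$ trivially.

If there is no node, then $A_\Lambda=A*B$, where $A$ and $B$ are defined by smaller starred graphs. If $u$ is conjugate into one factor, kill the other factor and apply induction. Otherwise apply Theorem C(i).
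\end{proof}

\begin{ThmA}
Suppose that $\ga$ is starred, $g\in A_\ga$ and $G=A_\ga/\nc{g}$.
\begin{enumerate}
\item[(i)] $G$ has solvable word problem.
\item[(ii)] The map $A_{\ga_U}\to G$ is injective if $U\subseteq N$ and $g\notin A_{\ga_U}$.
\item[(iii)] The map $A_{\ga_U}\to G$ is injective if $U$ spans a sub-star and no conjugate of $g$ lies in $A_{\ga_U}$.
\end{enumerate}
\end{ThmA}

\begin{proof}
Part (i) is Theorem B for infinite cyclic vertex groups. For the rest, let $C$ be the free abelian group $A_{\ga_N}$. Then $A_\ga=A_{\ga_{V-N}}\times C$, and we write $g=uc$ accordingly.

(ii) If $u\neq1$, the whole of $C$ embeds in $G$ by Lemma~\ref{lem:centre}. If $u=1$, then $g$ is central and $\nc{g}=\gen{g}$. This subgroup meets $A_{\ga_U}$ trivially, because $g$ has non-trivial image in the torsion-free group $C/A_{\ga_U}$.

(iii) Put $A=A_{\ga_{U-N}}$ and $B=A_{\ga_{V-U}}$, so that $A_\ga=(A*B)\times C$ and $A_{\ga_U}=A\times C$. By hypothesis $u$ is not conjugate into $A$. If it is not conjugate into $B$ either, apply Theorem C(i). Otherwise we may assume that $1\neq u\in B$. By Lemma~\ref{lem:centre}, $C$ embeds in $(B\times C)/\nc{g}$. Hence $G$ is the amalgam of this group with $A\times C$ over $C$, and $A\times C$ embeds in $G$.
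\end{proof}

\end{document}
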